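\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\begin{frontmatter}

\title{Perfect cloaking for a fractional conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the fractional conductivity equation with a general interaction coefficient admits perfect cloaks without singular materials. For every $n\geq 2$ and $s\in(0,1)$, any compact part of a convex domain can be cloaked by a scalar coefficient which is of class $C^2$, bounded, uniformly positive and equal to $1$ in the exterior. Whatever the interactions inside that part, the full Dirichlet-to-Neumann map is exactly that of the fractional Laplacian. A small ball can be cloaked by a smoothing perturbation of the fractional Laplacian, and cloaks of arbitrarily small contrast exist if and only if $s\leq 1/2$. The proof combines a linear gauge transformation with a shift of infinitely many interior modes. The phenomenon has no counterpart for long jump random walks on a lattice.
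\end{abstract}

\begin{keyword}
Fractional conductivity equation \sep Calder\'on problem \sep Cloaking \sep Non-uniqueness
\MSC[2020] 35R11, 35R30
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

This paper constructs perfect cloaks for the fractional conductivity equation. They give a negative answer to the Calder\'on problem for general non-local media: all exterior measurements may be those of the homogeneous medium, while the interactions in a large prescribed region are arbitrary.

In the classical problem \cite{Ca80}, one looks for the conductivity $\gamma$ in $\nabla\cdot(\gamma\nabla u)=0$ given its Dirichlet-to-Neumann (DN) map. Let $n\geq3$. Smooth scalar conductivities are determined by this map \cite{SU87}. According to two recent preprints, smooth anisotropic conductivities are determined up to a change of variables \cite{Op26a}, while bounded measurable scalar ones in $\mathbb R^3$ need not be determined \cite{Op26b}. The extreme form of non-uniqueness is a \emph{cloak}, which makes a region look homogeneous regardless of its contents. The cloak of \cite{GLU03} is singular, and its non-singular versions \cite{KSVW08} are only approximate. Unique continuation rules out a smooth, uniformly elliptic cloak.

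Let now $s\in(0,1)$, let $\Omega\subset\mathbb R^n$ be bounded and open, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. In the non-local calculus of \cite{DGLZ12,Co20} the conductivity problem reads
$$\left\{\begin{array}{ll}(\nabla\cdot)^s(\Theta\nabla^su)=0&\text{in }\Omega\\ u=f&\text{in }\Omega_e\end{array}\right.,$$
where
$$(\nabla\cdot)^s(\Theta\nabla^su)(x)=\mathcal C_{n,s}\,PV\!\int_{\mathbb R^n}\Theta(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\;.$$
The \emph{interaction coefficient} $\Theta:\mathbb R^{2n}\to\mathbb R$ is called \emph{admissible} if it is measurable, symmetric, and bounded above and below by positive constants. Its DN map is denoted by $\Lambda^s_\Theta$. The choice $\Theta\equiv1$ gives $(-\Delta)^s$.

The fractional Calder\'on problem was introduced in \cite{GSU20}. Covi \cite{Co20} proved uniqueness for separable coefficients $\Theta=\gamma^{1/2}(x)\gamma^{1/2}(y)$. This was extended in \cite{CRZ22}, and Uhlmann and Zimmermann \cite{UZ26} have now reached all uniformly elliptic $\gamma\in L^\infty$. Uniqueness is also known for quasilocal perturbations \cite{Co21}, for translation invariant stable kernels \cite{Li26} and, up to a change of variables, for fractional powers of elliptic operators \cite{GU21,FGKRSU25}. The problem for non-separable coefficients was posed in \cite{Co22}. It is solved there under structural assumptions, one of which is that the two coefficients differ by a separable factor. The known obstructions come from changes of variables \cite{GU21} and from measurements on disjoint sets \cite{RZ22}.

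These results suggest that non-local media are easier to identify than local ones. We ask what remains true if one only knows that the medium is homogeneous outside $\Omega$, that is, $\Theta=1$ on $\Omega_e\times\Omega_e$.

\paragraph{\bf Definition} Let $D\subset\Omega$ be open and non-empty. An admissible $\Theta$ \emph{hides} $D$ if $\Lambda^s_{\Theta'}=\Lambda^s_\Theta$ for every admissible $\Theta'$ which agrees with $\Theta$ outside $D\times D$. It \emph{cloaks} $D$ if in addition $\Lambda^s_\Theta=\Lambda^s_1$.
\vspace{3mm}

The first theorem is the main result.

\paragraph{\bf Theorem 1.1} \emph{Let $n\geq2$, $s\in(0,1)$, and let $\Omega\subset\mathbb R^n$ be bounded and open. Let $D\neq\emptyset$ be open with $\overline D\subset\Omega'$, where $\Omega'\subset\Omega$ is open and diffeomorphic to $\mathbb R^n$. Then $D$ is cloaked by an admissible $\Theta\in C^2(\mathbb R^{2n})$. This coefficient is smooth off the diagonal, and equals $1$ whenever both variables lie outside a compact subset of $\Omega$.}
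\vspace{3mm}

If $\Omega$ is convex, every $D\Subset\Omega$ is allowed. In particular the DN map does not determine $\Theta$, even up to changes of variables. The second theorem, from which the first is derived, shows how close to the fractional Laplacian a cloak can be.

\paragraph{\bf Theorem 1.2} \emph{Let $n,s,\Omega$ be as above, let $B$ be an open ball with $\overline B\subset\Omega$, and let $\epsilon\in(0,1)$. There is an admissible $\Theta$ which cloaks a smaller concentric ball, and such that}
\begin{enumerate}
\item \emph{$(\Theta(x,y)-1)|x-y|^{-n-2s}$ extends to a function in $C^\infty(\mathbb R^{2n})$;}
\item \emph{$\Theta(x,y)=1$ if $x,y\notin B$, and $|\Theta(x,y)-1|\leq\epsilon$ if $y\notin B$;}
\item \emph{$\Theta\geq1-\epsilon$ everywhere, and if $s\leq1/2$, also $\Theta\leq1+\epsilon$ everywhere.}
\end{enumerate}

\noindent The restriction on $s$ in the last point is sharp.

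\paragraph{\bf Theorem 1.3} \emph{If $s>1/2$, there is $\epsilon_0=\epsilon_0(n,s)>0$ such that no admissible $\Theta$ with $|\Theta-1|\leq\epsilon_0$ hides a non-empty open subset of a bounded open set.}

\paragraph{Remark} The cloaks are static, and by \cite{UZ26} they cannot be separable. If $\Theta$ is known to equal $1$ exactly whenever one variable is in $\Omega_e$, then the DN map determines $\Theta$ (Proposition 4.1). By Theorem 1.2, an arbitrarily small error in this assumption leaves room for a perfect cloak.
\vspace{3mm}

We look for the energy of the cloak in the form $\|\nabla^sVu\|_{L^2}^2$, where $V-I$ is smoothing and has range in $C_c^\infty(\Omega)$. Such a transformation preserves the DN map. A related linear gauge was found for finite graphs in \cite{CL24}. The difficulty is to meet three conditions at once. First, all solutions must be constant on a ball. This is arranged with the charges induced on a small conductor, which are smoothed by averaging over its position, a device familiar from potential theory \cite{La72}. Second, the kernel must stay positive, which requires further charges when $s\geq1/2$. Third, the kernel must be unchanged in the exterior. The first two steps leave there a positive semidefinite error. We cancel it exactly by shifting an infinite orthonormal sequence, as in the dilation of a contraction to an isometry \cite{SF70}. For Theorem 1.1 the ball is enlarged by a change of variables, as in \cite{KSVW08}, and the resulting anisotropy at the diagonal is then removed.

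Section \ref{prel} fixes the notation. Section \ref{main} proves Theorems 1.2 and 1.1. Section \ref{lim} treats two limit cases in which cloaking is impossible, and proves Theorem 1.3. Section \ref{walk} discusses the random walk model.

\section{Preliminaries}\label{prel}

\paragraph{\bf Sobolev spaces} All functions are real. We write $H^t=H^t(\mathbb R^n)$, and $\tilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s$. The brackets $\langle\cdot,\cdot\rangle$ denote the distributional pairing, and $B_r$ is the open ball of radius $r$ centered at $0$. We use the weights
$$h(x)=(1+|x|^2)^{-(n+2s)/2},\qquad w(x)=(1+|x|^2)^{-1/2}h(x)\;.$$
Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$, and let $\rho=\zeta/\int\zeta$.

\paragraph{\bf Non-local operators} Let $L=(-\Delta)^s$ and $k(x,y)=\mathcal C_{n,s}|x-y|^{-n-2s}$. Since $n\geq2>2s$, $L$ has the fundamental solution $\Phi(x)=c|x|^{2s-n}$ with $c>0$. We have
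\begin{equation}\label{eq:hk}
h(x)h(y)\leq Ck(x,y)\;.
\end{equation}
If $\phi$ is smooth and supported in $\overline B_3$, then $|L\phi|\leq C\|\phi\|_{C^2}h$ and $\int L\phi=0$. If a distribution $v$ is supported in $B_3$ and has mean zero, then for $|y|\geq4$ and all $m$
\begin{equation}\label{eq:far}
Lv(y)=-\langle v,k(\cdot,y)-k(0,y)\rangle,\qquad\|k(\cdot,y)-k(0,y)\|_{C^m(B_3)}\leq C_mw(y)\;.
\end{equation}

\paragraph{\bf DN map} For bounded symmetric $\Theta$ let
$$\mathcal B_\Theta[u,v]=\frac12\iint\Theta(x,y)k(x,y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy\;,$$
and put $E(u,v)=\mathcal B_1[u,v]=\langle Lu,v\rangle$. A \emph{solution} in $\Omega$ is a function $u\in H^s$ with $\mathcal B_\Theta[u,\phi]=0$ for all $\phi\in\tilde H^s(\Omega)$. If $\Theta$ is admissible, each class $f+\tilde H^s(\Omega)$ contains exactly one solution $u_f$, which is the unique minimizer of $\mathcal B_\Theta[u,u]$ in that class. The DN map is defined on $H^s/\tilde H^s(\Omega)$ by $\langle\Lambda^s_\Theta f,g\rangle=\mathcal B_\Theta[u_f,g]$. All these notions are invariant under translations and dilations.

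\paragraph{\bf Lemma 2.1} \emph{An admissible $\Theta$ hides $D$ if and only if every solution in $\Omega$ is constant on $D$.}

\paragraph{Proof} If $u$ is constant on $D$ and $\Theta'=\Theta$ outside $D\times D$, then $\mathcal B_{\Theta'}[u,\cdot]=\mathcal B_\Theta[u,\cdot]$. This proves sufficiency. Conversely, suppose that $\Theta$ hides $D$. Let $\Theta'=\Theta+1_{D\times D}$, and let $u,u'$ be the solutions for $\Theta,\Theta'$ with the same exterior value. Then
$$\mathcal B_\Theta[u,u]\leq\mathcal B_\Theta[u',u']\leq\mathcal B_{\Theta'}[u',u']=\mathcal B_\Theta[u,u]\;.$$
Equality in the first step gives $u=u'$, and equality in the second shows that $u'$ is constant on $D$. \qed

\section{Main results}\label{main}

The cloak will be built in a large ball $B_R$ and rescaled at the end. Unless otherwise stated, constants are independent of the parameters $\delta$ and $R$ introduced below.

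\paragraph{\bf A linear gauge} The first lemma produces many coefficients with the DN map of the homogeneous medium.

\paragraph{\bf Lemma 3.1} \emph{Let $\overline B_3\subset\Omega$ and $M\in C^\infty(\mathbb R^{2n})$. Suppose that the functions $M_y=M(\cdot,y)$ are supported in $\overline B_3$, that $\|M_y\|_{C^2}\leq Ch(y)$, and that $\int M_y\,dy=0$. Define}
\begin{equation}\label{eq:q}
Vu=u-\int M_y\,u(y)\,dy,\qquad q(x,y)=LM_y(x)+LM_x(y)-E(M_x,M_y)\;,
\end{equation}
\emph{and $\Theta=1+q/k$. Then $q$ is smooth, $\Theta$ is bounded, and $\mathcal B_\Theta[u,v]=E(Vu,Vv)$. If $\Theta$ is admissible, then $\Lambda^s_\Theta=\Lambda^s_1$, and every solution $u$ satisfies $LVu=0$ in $\Omega$.}

\paragraph{Proof} The function $q$ is smooth and symmetric, $|q(x,y)|\leq Ch(x)h(y)$, and $\int q(x,y)\,dy=0$. Thus $\Theta$ is bounded by \eqref{eq:hk}, and
$$\mathcal B_\Theta[u,v]=E(u,v)-\iint q(x,y)u(y)v(x)\,dx\,dy=E(Vu,Vv)\;.$$
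Let $\Theta$ be admissible. This identity shows that $V$ is injective on $\tilde H^s(\Omega)$. Since $V-I$ is compact from $H^s$ to $\tilde H^s(\Omega)$, $V$ maps $\tilde H^s(\Omega)$ onto itself. Therefore $Vu_f$ is the solution for the coefficient $1$ with exterior value $f$, and
$$\langle\Lambda^s_\Theta f,g\rangle=E(Vu_f,Vg)=E(Vu_f,g)=\langle\Lambda^s_1f,g\rangle\;.$$\qed

\paragraph{\bf Two expansions} Fix an open ball $A$ with $\overline A\subset B_3\setminus\overline B_2$. It will carry the modes to be shifted.

\paragraph{\bf Lemma 3.2} \emph{There are smooth functions $\psi_j$, $j\geq1$, supported in $\overline A$, with $\int\psi_j=0$ and $E(\psi_i,\psi_j)=\delta_{ij}$. For each $m$, $\|\psi_j\|_{C^m}$ grows at most polynomially in $j$. For each $N$ there are $m,C$ such that $|\langle F,\psi_j\rangle|\leq Cj^{-N}\|F\|_{C^m(B_3)}$ for all smooth $F$.}

\paragraph{Proof} Take $0\neq\phi\in C_c^\infty(A)$ and let $g_j=\partial_1(\phi\sin(j^2x_1))$, so that
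$$\hat g_j(\xi)=\tfrac12\xi_1\big(\hat\phi(\xi-j^2e_1)-\hat\phi(\xi+j^2e_1)\big)\;.$$
Since $\hat\phi$ is a Schwartz function, $\|g_j\|_{H^t}\leq C_tj^{2+2t}$ for all real $t$, and $E(g_j,g_j)\geq1$ for large $j$. If $i\neq j$ then $|i^2-j^2|\geq i+j$, so $|E(g_i,g_j)|\leq C_N(i+j)^{-N}$ for all $N$.

Normalize the $g_j$ with respect to $E$ and discard finitely many of them. The remaining ones have all the required properties except orthogonality. Their Gram matrix is $I+K$, where $\|K\|_{\ell^2\to\ell^2}\leq1/2$ and the entries of $K$ decrease faster than any power of $i+j$. The binomial series gives $(I+K)^{-1/2}=I-K/2+KK'K$ with $K'$ bounded on $\ell^2$. Hence the entries of $(I+K)^{-1/2}-I$ decrease in the same way. The functions $\psi_j=\sum_i((I+K)^{-1/2})_{ij}\,g_i$ are orthonormal, and $\|\psi_j-g_j\|_{C^m}=O(j^{-N})$ for all $m,N$. \qed

\paragraph{\bf Lemma 3.3} \emph{Let $U_0\Subset U$ be bounded open sets. Let $Q$ be a symmetric bilinear form on $C^\infty(\overline U)$ with $0\leq Q(F,F)\leq\theta^2\|F\|^2_{C^1(U_0)}$. Then there are linear functionals $\ell_j$ such that}
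$$Q(F,F')=\sum_{j\geq1}\ell_j(F)\ell_j(F'),\qquad|\ell_j(F)|\leq C\theta j^{-N}\|F\|_{C^m(U)}$$
\emph{for each $N$, where $C$ and $m$ depend only on $N,U_0,U$.}

\paragraph{Proof} Let $e_1,e_2,\dots$ be the real trigonometric system of a cube containing $\overline U$, ordered by frequency. Multiply $F$ by a cutoff in $C_c^\infty(U)$ equal to $1$ on $U_0$, and truncate its Fourier series. This shows that the distance in $C^1(U_0)$ from $F$ to the span of $e_1,\dots,e_{j-1}$ is at most $Cj^{-N}\|F\|_{C^m(U)}$. Apply the Gram--Schmidt procedure for $Q$ to obtain vectors $\tilde e_j$, with $\tilde e_j=0$ whenever the vector to be normalized has length zero. Put $\ell_j(F)=Q(F,\tilde e_j)$. The identity is Parseval's, and the estimate holds because $\ell_j$ vanishes on $e_1,\dots,e_{j-1}$. \qed

\paragraph{\bf Truncated potentials} Next we construct a compactly supported substitute for the Riesz potential.

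\paragraph{\bf Lemma 3.4} \emph{There are smooth functions $p(y,a)$ on $\mathbb R^n\times\overline B_1$ and $\kappa(a,a')$ on $\overline B_1\times\overline B_1$, and a linear operator $T$ on distributions with compact support in $B_1$, with the following properties. $T\sigma$ is supported in a fixed compact subset of $B_3$, and $T$ is bounded from $H^{-s}$ to $H^s$ and from $C^m$ to $C^m$. Moreover, writing $p_y=p(y,\cdot)$, for $\sigma,\sigma'\in H^{-s}$ one has}
\begin{enumerate}
\item $LT\sigma(y)=\sigma(y)-\langle p_y,\sigma\rangle$;
\item \emph{$\|p_y\|_{C^m(B_1)}\leq C_mw(y)$ for all $m$, and $\int p_y\,dy=1$;}
\item \emph{$E(T\sigma,T\sigma')=\langle G\sigma,\sigma'\rangle$, where $G\sigma(a)=\Phi*\sigma(a)+\langle\kappa(a,\cdot),\sigma\rangle$;}
\item \emph{$E(T\sigma,\psi_j)=0$ for all $j$.}
\end{enumerate}

\paragraph{Proof} Take $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and $\phi_0\in C_c^\infty(A)$ with $\int\phi_0=1$. For $a\in\overline B_1$ let $\Phi_a=\Phi(\cdot-a)$ and
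\begin{equation}\label{eq:t}
t^0_a=\chi\Phi_a-\phi_0\int\chi\Phi_a,\qquad t_a=t_a^0-\sum_j\langle Lt_a^0,\psi_j\rangle\psi_j\;.
\end{equation}
Since $(1-\chi)\Phi_a$ is smooth with bounded derivatives, $Lt^0_a$ is the Dirac mass $\boldsymbol\delta_a$ plus a smooth function of $(y,a)$. The $\psi_j$ vanish on $B_2$. By Lemma 3.2 the series therefore converges with all derivatives in both variables. Thus $Lt_a=\boldsymbol\delta_a-p(\cdot,a)$ with $p$ smooth.

Define $T\sigma=\int t_a\sigma(a)\,da$. This is $\chi(\Phi*\sigma)$ plus a smoothing operator applied to $\sigma$, which gives the mapping properties. Points (1) and (4) hold by construction. The distributions $\partial_a^\alpha t_a$ have mean zero, so \eqref{eq:far} gives the bound in (2). The identity in (2) holds because the Fourier transform of $Lt_a$ vanishes at $0$. Finally $T\sigma=\Phi*\sigma$ on $B_2$, so (1) gives (3) with $\kappa(a,a')=-\langle p(\cdot,a),t_{a'}\rangle$. \qed

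\paragraph{\bf Screening charges} For small $\delta>0$ let
$$Z_\delta=\Big\{\sigma\in C_c^\infty(B_\delta):\int\sigma=0\Big\},\qquad[F]=\sum_{1\leq|\alpha|\leq n+2}\delta^{|\alpha|}\sup_{B_{4\delta}}|\partial^\alpha F|\;.$$
The next lemma finds a smooth charge whose potential reproduces $F$ on $B_\delta$ up to a constant. The sign in point (3) is essential.

\paragraph{\bf Lemma 3.5} \emph{For all small $\delta$ there is a continuous linear map $S:C^\infty(\overline B_1)\to C_c^\infty(B_3)$, with $\mathrm{supp}\,SF\subset B_{3\delta}$, such that}
\begin{enumerate}
\item \emph{$E(TSF,T\sigma)=\langle F,\sigma\rangle$ for all $\sigma\in Z_\delta$;}
\item \emph{$\|SF\|_\infty\leq C\delta^{-2s}[F]$, and in particular $S1=0$;}
\item \emph{the form $Q(F,F')=\langle F,SF'\rangle+\langle F',SF\rangle-E(TSF,TSF')$ satisfies $0\leq Q(F,F)\leq C\|F\|^2_{C^1(B_{1/2})}$.}
\end{enumerate}

\paragraph{Proof} Let $\mathcal M$ be the space of $\sigma\in H^{-s}$ with mean zero and support in $\overline B_2$. Since $2s<n$, the inner product $\langle\Phi*\sigma,\sigma'\rangle$ gives a norm on $\mathcal M$ equivalent to that of $H^{-s}$. For $z\in B_1$ put $\tau_z\sigma(x)=\delta^{-2s}\sigma(x/\delta-z)$. The elements of $\tau_z\mathcal M$ are supported in $B_{3\delta}$, and $Z_\delta\subset\tau_z\mathcal M$. We look for $\sigma_z\in\mathcal M$ with
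\begin{equation}\label{eq:screen}
E(T\tau_z\sigma_z,T\tau_z\sigma)=\langle F,\tau_z\sigma\rangle\qquad\text{for all }\sigma\in\mathcal M\;.
\end{equation}
By Lemma 3.4, after division by $\delta^{n-2s}$ this becomes
$$\langle\Phi*\sigma_z,\sigma\rangle+\delta^{n-2s}\langle\kappa_z,\sigma\otimes\sigma_z\rangle=\langle F_z,\sigma\rangle\;,$$
where $\kappa_z(a,a')=\kappa(\delta(z+a),\delta(z+a'))$ and $F_z(a)=F(\delta(z+a))-F(0)$. The bilinear forms on $\mathcal M$ defined by $\kappa_z$ and its $z$-derivatives are bounded uniformly in $z$ and $\delta$. For small $\delta$ there is therefore a unique solution. It depends smoothly on $z$, and differentiation of the equation gives
\begin{equation}\label{eq:sz}
\|\partial_z^\alpha\sigma_z\|_{H^{-s}}\leq C_\alpha\sum_{1\leq|\beta|\leq|\alpha|+1}\delta^{|\beta|}\sup_{B_{4\delta}}|\partial^\beta F|\;.
\end{equation}

Define $SF=\int\rho(z)\tau_z\sigma_z\,dz$. Averaging \eqref{eq:screen} gives (1). Write $SF(x)=\delta^{-2s}Y(x/\delta)$, where $Y=\int\rho(z)\sigma_z(\cdot-z)\,dz$. Integration by parts in $z$ yields
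$$\partial^\alpha Y=\int\big(\partial_z^\alpha(\rho(z)\sigma_z)\big)(\cdot-z)\,dz\;.$$
By \eqref{eq:sz}, all Sobolev norms of $Y$ are controlled by norms of $F$, and $\|Y\|_{H^{n+1-s}}\leq C[F]$. This proves the continuity of $S$ and, by Sobolev embedding, point (2).

By \eqref{eq:screen} and Jensen's inequality,
$$\langle F,SF\rangle=\int\rho(z)E(T\tau_z\sigma_z,T\tau_z\sigma_z)\,dz\geq E(TSF,TSF)\geq0\;.$$
Hence $0\leq Q(F,F)\leq2\langle F,SF\rangle$, and \eqref{eq:sz} with $\alpha=0$ completes (3). \qed

\paragraph{\bf Positivity} The choice $M_y=-TSp_y$ in Lemma 3.1 would make all solutions constant on $B_\delta$. However, $Sp_y$ has size $\delta^{1-2s}w(y)$, which is small only if $s<1/2$. The next lemma corrects this. For charges $\mu_y\in C_c^\infty(B_1)$, let $q_1$ be the function \eqref{eq:q} associated to $M_y=T\mu_y$. By Lemma 3.4,
\begin{equation}\label{eq:q1}
q_1(x,y)=\mu_y(x)+\mu_x(y)-\langle p_x,\mu_y\rangle-\langle p_y,\mu_x\rangle-\langle G\mu_x,\mu_y\rangle\;,
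\end{equation}
and consequently
\begin{equation}\label{eq:q1bound}
|q_1(x,y)|\leq C\big(w(x)\|\mu_y\|_\infty+w(y)\|\mu_x\|_\infty+\|\mu_x\|_\infty\|\mu_y\|_\infty\big)\;.
\end{equation}

\paragraph{\bf Lemma 3.6} \emph{Given $\epsilon>0$ there is $\delta>0$ such that, for all sufficiently large $R$, there are charges $\mu_y\in C_c^\infty(B_1)$, with $\mu_y(x)$ smooth in $(x,y)$, satisfying}
\begin{enumerate}
\item \emph{$\|\mu_y\|_{C^2}\leq C_\delta w(y)$, $\int\mu_y\,dy=0$, and $\mu_y=-Sp_y$ for $|y|\geq R$;}
\item \emph{$E(T\mu_y,T\sigma)=-\langle p_y,\sigma\rangle$ for all $\sigma\in Z_\delta$ and all $y$;}
\item \emph{$q_1\geq-\epsilon k$, and if $s\leq1/2$, also $q_1\leq\epsilon k$.}
\end{enumerate}

\paragraph{Proof} For $g\in C_c^\infty(B_1)$ let $g^\sharp=g-SGg$. By Lemmas 3.4 and 3.5, $E(Tg^\sharp,T\sigma)=0$ for $\sigma\in Z_\delta$. Also $\int Sp_y\,dy=S1=0$. Thus (1) and (2) hold for any finite sum
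\begin{equation}\label{eq:mu}
\mu_y=-Sp_y+\sum_i\omega_i(y)\,g_i^\sharp\;,
\end{equation}
provided that the $g_i$ are independent of $R$, $\omega_i\in C_c^\infty(B_R)$, $\int\omega_i=0$ and $|\omega_i|\leq C_\delta w$. It remains to arrange (3). By Lemma 3.5,
\begin{equation}\label{eq:Sp}
\|Sp_y\|_\infty\leq C_0\delta^{1-2s}w(y)\;.
\end{equation}

\emph{Case $s<1/2$.} Take $\mu_y=-Sp_y$. By \eqref{eq:hk}, \eqref{eq:q1bound} and \eqref{eq:Sp}, $|q_1|\leq C\delta^{1-2s}k$. Choose $\delta$ small.
\vspace{2mm}

\emph{Case $s=1/2$.} For $i=1,\dots,n$ let
$$g_i(x)=c_\delta\frac{x_i}{|x|}\Big(\zeta(x)-\zeta\Big(\frac x{16\delta}\Big)\Big)\;,$$
which vanishes on $B_{8\delta}$. Here $\Phi=c|x|^{1-n}$, and polar coordinates give $\partial_j(\Phi*g_i)(0)=c'c_\delta|\log16\delta|\,\delta_{ij}$ with $c'>0$. Choose $c_\delta=(c'|\log16\delta|)^{-1}$. For $|\alpha|\geq2$ we have $|\partial^\alpha(\Phi*g_i)|\leq C_\alpha c_\delta\delta^{1-|\alpha|}$ on $B_{4\delta}$. The contribution of $\kappa$ to $Gg_i$ is $O(c_\delta)$ in every $C^m$ norm. Hence $[Gg_i-x_i]\leq Cc_\delta\delta$, and
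$$\|g_i^\sharp+Sx_i\|_\infty\leq Cc_\delta,\qquad\|Sx_i\|_\infty\leq C\;.$$
Let $\xi_i(y)=\partial_{a_i}p(y,0)$. Taylor's formula gives $[p_y-\sum_i\xi_i(y)x_i]\leq C\delta^2w(y)$, so
$$\Big\|Sp_y-\sum_i\xi_i(y)Sx_i\Big\|_\infty\leq C\delta w(y)\;.$$
Take $\omega_i=-\zeta(\cdot/R)\xi_i+\rho\int\zeta(\cdot/R)\xi_i$. Since $|\xi_i|\leq Cw$ and $\int\xi_i=0$, we have $|\omega_i+\xi_i|\leq CR^{-1}h$. The leading terms in \eqref{eq:mu} now cancel, and
$$\|\mu_y\|_\infty\leq C(c_\delta+R^{-1})h(y)\;.$$
By \eqref{eq:hk} and \eqref{eq:q1bound}, $|q_1|\leq\epsilon k$ for $\delta$ small and $R$ large.
\vspace{2mm}

\emph{Case $s>1/2$.} This time we dominate $Sp_y$ by a positive charge. Let $g=\zeta(\cdot/(\lambda\delta))$ with $\lambda\geq8$ and $\lambda\delta\leq\sqrt\delta$. Then $g=1$ on $B_{4\delta}$, and $\Phi*g=(\lambda\delta)^{2s}(\Phi*\zeta)(\cdot/(\lambda\delta))$. The gradient of the radial function $\Phi*\zeta$ vanishes at $0$, so $[\Phi*g]\leq C\delta^{2s}\lambda^{2s-2}$. Adding the contribution of $\kappa$,
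$$\|SGg\|_\infty\leq C\lambda^{2s-2}+C\lambda^n\delta^{n+1-2s}\;,$$
with $C$ independent of $\lambda$. Fix $\lambda$ so that the first term is at most $1/4$. From now on constants may depend on $\lambda$. For small $\delta$ we obtain $0\leq g^\sharp\leq2$, $g^\sharp\geq1/2$ on $B_{3\delta}$, and $\mathrm{supp}\,g^\sharp\subset B_{\lambda\delta}$. With $b=2C_0\delta^{1-2s}$, estimate \eqref{eq:Sp} gives
\begin{equation}\label{eq:dom}
|Sp_y|\leq b\,w(y)\,g^\sharp\;.
\end{equation}
Let $\rho_\delta=\delta^{-n/2}\rho(\cdot/\sqrt\delta)$, and set
$$\mu_y=-Sp_y+b\,\omega(y)g^\sharp,\qquad\omega=\zeta(\cdot/R)w-\rho_\delta\int\zeta(\cdot/R)w\;.$$
Then $\mu_y$ is supported in $B_{\lambda\delta}$, and $\|\mu_y\|_\infty\leq Cb\,\delta^{-n/2}w(y)$. Since $n\geq2$,
\begin{align*}
|\langle p_x,\mu_y\rangle|&\leq Cb\,\delta^{n/2}w(x)w(y)\leq C\delta^{2-2s}k(x,y)\;,\\
|\langle G\mu_x,\mu_y\rangle|&\leq Cb^2\delta^{-n}\delta^{n+2s}w(x)w(y)\leq C\delta^{2-2s}k(x,y)\;.
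\end{align*}
For the remaining terms of \eqref{eq:q1}, estimate \eqref{eq:dom} gives
$$\mu_y(x)\geq-b\,g^\sharp(x)\big((1-\zeta(y/R))w(y)+C\rho_\delta(y)\big)\;.$$
Only $|x|\leq\lambda\delta$ matters here. If $|y|\geq R/2$, then $w(y)\leq CR^{-1}k(x,y)$. If $\rho_\delta(y)\neq0$, then $|x-y|\leq2\sqrt\delta$, and so $\rho_\delta(y)\leq C\delta^sk(x,y)$. Since $b\,\delta^s=2C_0\delta^{1-s}$, we conclude that
$$q_1\geq-C(\delta^{1-s}+bR^{-1})k\;.$$
Choose first $\delta$ small and then $R$ large. \qed

\paragraph{\bf Construction of the cloaks} We now cancel $q_1$ in the exterior.

\paragraph{Proof of Theorem 1.2} Apply Lemma 3.6 with $\epsilon/2$ in place of $\epsilon$. From now on $\delta$ is fixed and constants may depend on it, but not on $R\geq10$. By \eqref{eq:q1} and Lemmas 3.5 and 3.3,
\begin{equation}\label{eq:error}
q_1(x,y)=Q(p_x,p_y)=\sum_j\ell_j(p_x)\ell_j(p_y)\qquad\text{for }|x|,|y|\geq R\;.
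\end{equation}
For $|y|\geq4$ let $c_j(y)=L\psi_j(y)$, and define the shifted sequence
$$c'_{3j-2}(y)=c_j(y),\qquad c'_{3j-1}(y)=\ell_j(p_y),\qquad c'_{3j}(y)=0\;.$$
By \eqref{eq:far} and Lemmas 3.2--3.4, $|c_j|+|c_j'|\leq C_Nj^{-N}w$ for all $N$. The same lemmas show that all $y$-derivatives decrease rapidly in $j$, locally uniformly. Put
$$n_j=(1-\zeta(\cdot/R))(c_j-c_j')-\rho\int(1-\zeta(\cdot/R))(c_j-c_j')\;.$$
These functions are smooth on $\mathbb R^n$ and have mean zero. They equal $c_j-c_j'$ outside $B_R$, and $|n_j|\leq C_Nj^{-N}R^{-1}h$. Therefore
$$M_y=T\mu_y+\sum_jn_j(y)\psi_j$$
satisfies the hypotheses of Lemma 3.1. Let $V$, $q$ and $\Theta=1+q/k$ be as in that lemma. By Lemma 3.4(4), $q=q_1+q_2$ with
$$q_2(x,y)=\sum_j\big(n_j(y)L\psi_j(x)+n_j(x)L\psi_j(y)-n_j(x)n_j(y)\big)\;.$$
For $|x|,|y|\geq R$, completing the square gives
\begin{equation}\label{eq:shift}
q_2(x,y)=\sum_jc_j(x)c_j(y)-\sum_jc'_j(x)c'_j(y)=-\sum_j\ell_j(p_x)\ell_j(p_y)\;.
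\end{equation}
By \eqref{eq:error}, $\Theta(x,y)=1$ for such $x,y$.

Since $\|\psi_j\|_{C^2}$ grows polynomially, $|q_2|\leq CR^{-1}k$ everywhere. If $|y|\geq R$, then \eqref{eq:q1bound} gives $|q_1|\leq Cw(x)w(y)\leq CR^{-1}k$. Together with Lemma 3.6(3), this proves points (1)--(3) of the theorem with $B=B_R$, once $R$ is large enough. In particular $\Theta$ is admissible.

Let $\Omega$ be any bounded open set containing $\overline B_R$. By Lemma 3.1, $\Lambda^s_\Theta=\Lambda^s_1$. Let $u$ be a solution in $\Omega$ and let $\sigma\in Z_\delta$. By Lemmas 3.4(4) and 3.6(2), $E(M_y,T\sigma)=-\langle p_y,\sigma\rangle$. Since $LVu=0$ in $\Omega$ and $T\sigma\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:const}
0=E(Vu,T\sigma)=\int u(y)\big(\sigma(y)-\langle p_y,\sigma\rangle-E(M_y,T\sigma)\big)\,dy=\int u\sigma\;.
\end{equation}
Thus $u$ is constant on $B_\delta$, and $\Theta$ cloaks $B_\delta$ by Lemma 2.1. The construction does not depend on $\Omega$, so a translation and a dilation taking $B_R$ to the given ball $B$ finish the proof. \qed

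\paragraph{Proof of Theorem 1.1} Keep the objects of the previous proof, with $\epsilon=1/2$ and $R$ fixed. After translating and dilating $\Omega$, assume that $\overline B_R\subset\Omega'$. Constants may now depend on everything except the small parameter $\eta$ below.
\vspace{2mm}

\emph{Step 1: a change of variables.} Identify $\Omega'$ with $\mathbb R^n$ so that the origins correspond. The flow of a radial vector field, cut off outside a large ball, gives a diffeomorphism $H$ of $\mathbb R^n$ with $H(B_\delta)\supset D$, equal to the identity outside a compact subset of $\Omega$. We may also assume that $H$ is a similarity near $\overline A$. Indeed, two orientation preserving embeddings of a closed $n$-ball into a connected open subset of $\mathbb R^n$ differ by a compactly supported diffeomorphism of that set \cite{Pa60}. Apply this in $B_3\setminus\overline B_2$ to a ball slightly larger than $A$, embedded by the inclusion and by $H^{-1}$ composed with a similarity into $H(A)$. Then precompose $H$ with the resulting diffeomorphism.

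Let
$$\Upsilon(x,y)=\det DH(x)\,\det DH(y)\,\frac{k(Hx,Hy)}{k(x,y)}\;.$$
This function is admissible. It is smooth except possibly at the points $(x,x)$ with $x$ in a compact set $K\subset\Omega\setminus\overline A$. Since $H(x+re)-H(x)=r\int_0^1DH(x+tre)e\,dt$, the function $\Upsilon(x,x+re)$ extends smoothly to all $(x,r,e)\in\mathbb R^n\times\mathbb R\times\mathbb S^{n-1}$.

Given an admissible $\Theta_0$, define $H_*\Theta_0$ by $H_*\Theta_0(Hx,Hy)=\Theta_0(x,y)/\Upsilon(x,y)$. Then $\mathcal B_{H_*\Theta_0}[u,v]=\mathcal B_{\Theta_0}[u\circ H,v\circ H]$. Composition with $H$ preserves $\tilde H^s(\Omega)$ and exterior values. Hence, if $\Theta_0$ cloaks $B_\delta$, then $H_*\Theta_0$ cloaks $D$. It remains to find a cloak $\Theta_0$ of $B_\delta$ such that $\Theta_0/\Upsilon\in C^2$, $\Theta_0$ is smooth off the diagonal, and $\Theta_0=1$ when both variables are outside a compact subset of $\Omega$.
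\vspace{2mm}

\emph{Step 2: weakening the short interactions.} Choose open sets $K\subset U_0\Subset U\Subset\Omega\setminus\overline A$, and $\chi_0\in C_c^\infty(U_0)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ near $K$. Choose $c>0$ with $c\Upsilon\leq1$, and put
$$\theta_\eta(x,y)=\chi_0(x)\chi_0(y)\,\zeta\Big(\frac{x-y}\eta\Big)\big(1-c\Upsilon(x,y)\big),\qquad\mathcal J=\mathcal B_{\theta_\eta}\;.$$
Then $\theta_\eta\geq0$, $1-\theta_\eta\geq c\inf\Upsilon>0$, and $(1-\theta_\eta)/\Upsilon\in C^\infty(\mathbb R^{2n})$. For smooth $F$ on $U$ we have $\mathcal J[F,v]=\int vL_\eta F$, where
$$L_\eta F(x)=PV\!\int\theta_\eta(x,y)k(x,y)(F(x)-F(y))\,dy\;.$$
Pair the points $y=x\pm re$ and use the smoothness of $\Upsilon(x,x+re)$. The terms of first order in $r$ cancel. It follows that $L_\eta F\in C_c^\infty(U_0)$ and that, for small $\eta$,
\begin{equation}\label{eq:short}
\|L_\eta F\|_\infty\leq C\eta^{2-2s}\|F\|_{C^2(U_0)},\qquad0\leq\mathcal J[F,F]\leq C\eta^{2-2s}\|F\|^2_{C^1(U_0)}\;.
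\end{equation}

\emph{Step 3: a reproducing kernel.} Repeat \eqref{eq:t} for $a\in\overline U$, with a cutoff in $C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. Since $\overline U\cap\overline A=\emptyset$, this gives a smooth kernel $\tilde p(y,a)$ whose $a$-derivatives are $O(h(y))$. Let $Pv(a)=\int\tilde p(y,a)v(y)\,dy$. As in Lemma 3.4, $P1=1$ and $P\psi_j=0$. Testing against the truncated potentials shows that $Pv=v$ on $U$ whenever $v\in H^s$ and $Lv=0$ in $\Omega$. On $U$ we can write
\begin{equation}\label{eq:Pi}
Vu-PVu=u-\Pi u,\qquad\Pi u=\int\pi_y\,u(y)\,dy\;,
\end{equation}
where $\pi_y=\tilde p(y,\cdot)+M_y-PM_y$. Here $\|\pi_y\|_{C^m(U)}\leq C_mh(y)$ and $\int\pi_y\,dy=1$. By \eqref{eq:short} and Lemma 3.3,
$$\mathcal J[\pi_x,\pi_y]=\sum_jd_j(x)d_j(y),\qquad|d_j|\leq C_N\eta^{1-s}j^{-N}h\;.$$
The $d_j$ are smooth, and their derivatives decrease rapidly in $j$, locally uniformly.
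\vspace{2mm}

\emph{Step 4: the free modes.} The modes $\psi_{3j}$ were left empty by the shift. Put
$$M'_y=M_y+\sum_j\Big(d_j(y)-\rho(y)\int d_j\Big)\psi_{3j}\;,$$
and let $V',q'$ be the corresponding objects of Lemma 3.1. Since $|q'-q|\leq C\eta^{1-s}h(x)h(y)$, the coefficient $\Theta_1=1+q'/k$ is admissible for small $\eta$. By Lemma 3.4(4), the computation \eqref{eq:const} is unchanged, so $\Theta_1$ cloaks $B_\delta$. In the first equality of \eqref{eq:shift}, $c'_{3j}=0$ is replaced by $-d_j$. Therefore
\begin{equation}\label{eq:qprime}
q'(x,y)=-\mathcal J[\pi_x,\pi_y]\qquad\text{for }|x|,|y|\geq R\;.
\end{equation}
Since $\psi_j=P\psi_j=0$ on $U$, identity \eqref{eq:Pi} also holds with $V'$ in place of $V$. Thus every solution for $\Theta_1$ satisfies $u=\Pi u$ on $U$.

Define
$$q_3(x,y)=L_\eta\pi_y(x)+L_\eta\pi_x(y)-\mathcal J[\pi_x,\pi_y],\qquad\Theta_0=1-\theta_\eta+\frac{q'-q_3}k\;.$$
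The function $q_3$ is smooth and symmetric, $\int q_3(x,y)\,dy=0$, and $|q_3|\leq C\eta^{2-2s}h(x)h(y)$. As in Lemma 3.1,
\begin{equation}\label{eq:final}
\mathcal B_{\Theta_0}[u,v]=\mathcal B_{\Theta_1}[u,v]-\mathcal J[u-\Pi u,v-\Pi v]\;.
\end{equation}
As $\eta\to0$, we have uniformly $\Theta_0\geq c\inf\Upsilon-o(1)$ for $|x-y|\leq\eta$, and $\Theta_0\geq1/2-o(1)$ elsewhere. Fix $\eta$ so small that $\Theta_0$ is admissible.

The last term of \eqref{eq:final} vanishes when $u$ is a solution for $\Theta_1$. Hence $\Theta_0$ and $\Theta_1$ have the same solutions and the same DN map, and $\Theta_0$ cloaks $B_\delta$. By \eqref{eq:qprime}, $\Theta_0=1$ when $x,y\notin\overline B_R\cup\overline U$. Finally, $\Theta_0/\Upsilon$ is the sum of a smooth function and a smooth multiple of $|Hx-Hy|^{n+2s}$. It is therefore smooth off the diagonal, and of class $C^2$ because $n+2s>2$. The coefficient $H_*\Theta_0$ has all the required properties. \qed

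\section{Two limit cases}\label{lim}

\paragraph{\bf Exact exterior coupling} One cannot take $\epsilon=0$ in Theorem 1.2(2). This follows from the method of \cite{GSU20}, and we include the argument for completeness. It uses the unique continuation theorem proved there: if $v\in H^s$ and $v=Lv=0$ in a non-empty open set, then $v=0$.

\paragraph{\bf Proposition 4.1} \emph{Let $W\subset\Omega_e$ be open and non-empty, and let $\Theta_1,\Theta_2$ be admissible and equal to $1$ on $\mathbb R^n\times W$. If $\langle\Lambda^s_{\Theta_1}f,g\rangle=\langle\Lambda^s_{\Theta_2}f,g\rangle$ for all $f,g\in C_c^\infty(W)$, then $\Theta_1=\Theta_2$ a.e.\ in $\Omega\times\Omega$.}

\paragraph{Proof} For $g\in C_c^\infty(W)$ we have $\mathcal B_{\Theta_i}[\cdot,g]=E(\cdot,g)$. Hence the difference $v$ of the two solutions with exterior value $f\in C_c^\infty(W)$ satisfies $v=Lv=0$ in $W$. So the solutions are the same function $u_f$, and for $\phi\in\tilde H^s(\Omega)$
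$$\mathcal B_{\Theta_1}[u_f-f,\phi]=-E(f,\phi)=\mathcal B_{\Theta_2}[u_f-f,\phi]\;.$$
If this vanishes for all $f$, then $\phi=L\phi=0$ in $W$, and $\phi=0$. Thus the functions $u_f-f$ are dense in $\tilde H^s(\Omega)$, and the two forms agree on that space. Testing with pairs of disjointly supported functions gives the result. \qed

\paragraph{\bf Vanishing contrast} For $s>1/2$, a solution which is close to an affine function stays so at all smaller scales. We show this by a flatness iteration of the kind used in \cite{CS11}.

\paragraph{Proof of Theorem 1.3} Fix $\beta\in(1,2s)$, and let $\|v\|_*^2=\int v^2(1+|x|^2)^{-n/2-\beta}dx$. Affine functions have finite norm, and $\int|v|h\leq C\|v\|_*$. Call $u$ \emph{flat} if $\|u-l\|_*\leq\eta|\nabla l|$ for some non-constant affine function $l$. The number $\eta>0$ is fixed below, and is in particular so small that no flat function is constant on $B_1$.

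We claim that there are $r,\epsilon_0\in(0,1/2)$ with this property: if $|\Theta-1|\leq\epsilon_0$ and $u$ is a flat solution in $B_2$, then $u(r\,\cdot)$ is flat.

Let $u_j$ be flat solutions in $B_2$ for coefficients $\Theta_j$ which tend to $1$ uniformly. Normalize $|\nabla l_j|=1$, and put $g_j=u_j-l_j$, $v_j=u_j-l_j(0)$. Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$. Testing the equation with $\chi^2v_j$ gives
$$\mathcal B_{\Theta_j}[\chi v_j,\chi v_j]=\frac12\iint\Theta_jk\,v_j(x)v_j(y)(\chi(x)-\chi(y))^2\,dx\,dy\leq C\|v_j\|_*^2\leq C\;.$$
Along a subsequence, $g_j$ therefore converges to some $g$, weakly for $\|\cdot\|_*$ and strongly in $L^2(B_{3/2})$. Let $\phi\in C_c^\infty(B_{3/2})$. Since $2s>1$ we have $\int l_jL\phi=0$, and the bounds just obtained give
$$\Big|\int g_jL\phi\Big|=\big|E(u_j,\phi)-\mathcal B_{\Theta_j}[u_j,\phi]\big|\leq C_\phi\|\Theta_j-1\|_\infty\to0\;.$$
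Thus $Lg=0$ in $B_{3/2}$. Testing against potentials truncated inside $B_{3/2}$ represents $g$ on $B_1$ by a smooth kernel, as in Section \ref{main}. This gives $\|g\|_{C^2(B_1)}\leq C\int|g|h\leq C\eta$.

Let $l'$ be the first order Taylor polynomial of $g$ at $0$. Its coefficients are $O(\eta)$, and we fix $\eta$ so that $|\nabla l'|\leq1/2$. We have
$$\|(g_j-l')(r\,\cdot)\|_*^2=r^{2\beta}\int(g_j-l')^2(r^2+|x|^2)^{-n/2-\beta}dx\;.$$
The integral outside $B_1$ is at most $C\eta^2$. On $B_1$ we can pass to the limit and use $|g-l'|\leq C\eta|x|^2$ and $\beta<2$. Hence
$$\limsup_j\|(g_j-l')(r\,\cdot)\|_*\leq C_1\eta r^\beta\;,$$
where $C_1$ depends only on $n,s,\beta$. The affine function $(l_j+l')(r\,\cdot)$ has gradient of length at least $r/2$. Fix $r$ with $C_1r^{\beta-1}<1/2$. Then $u_j(r\,\cdot)$ is flat for large $j$ in the subsequence. No sequence of counterexamples can thus exist, and the claim follows.

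Next we produce one flat solution. Let $f=x_1\zeta(\cdot/R)$. As $R\to\infty$, both $\|f-x_1\|_*$ and $\|Lf\|_{L^\infty(B_2)}$ tend to $0$. Let $u$ be the solution in $B_2$ with exterior value $f$. The energy estimate gives
$$\|u-f\|_{H^s}\leq C\big(\|Lf\|_{L^\infty(B_2)}+\epsilon_0\|f\|_{H^s}\big)\;.$$
So $u$ is flat if we fix $R$ large and then decrease $\epsilon_0$. The condition $|\Theta-1|\leq\epsilon_0$ is invariant under dilations. By the claim, $u(r^j\,\cdot)$ is flat for every $j$, and so $u$ is not constant near $0$.

Given $D\subset\Omega$, translate and dilate so that $0\in D$ and $\Omega\subset B_2$. Then $u$ is a solution in $\Omega$ which is not constant on $D$. By Lemma 2.1, $\Theta$ does not hide $D$. \qed

\section{A simple model: the random walk}\label{walk}

The kernel $\Theta k$ is the rate at which a particle jumps between two points, and $u_f(x)$ is the expected value of $f$ at the point where a particle started at $x$ leaves $\Omega$. In this language, a particle started in the cloaked region forgets its initial position completely before it exits. The successive exterior positions of a particle have the same statistics as in the homogeneous medium.

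In \cite{Co20} the equation is derived as a limit of weighted long jump random walks on a lattice. Before the limit is taken, no cloak exists. Let $I\subset\mathbb Z^n$ be finite, $n\geq2$, and let $\Theta$ be bounded, positive and symmetric on $\mathbb Z^n\times\mathbb Z^n$. Consider
$$\sum_{y\in\mathbb Z^n\setminus\{x\}}\Theta(x,y)k(x,y)(u(x)-u(y))=0\quad\text{for }x\in I\;,$$
with finitely supported exterior values. The DN map is given by the same sum at the points $x\notin I$.

\paragraph{\bf Proposition 5.1} \emph{Suppose that $\Theta(x,y)=1$ for $x,y\notin I$, and that the DN map is that of the coefficient $1$. Then every function on $I$ is the restriction of a solution.}

\paragraph{Proof} Let $\mathsf A$ be the positive definite matrix of the equation on $I$. For $y\notin I$ let $b_y=(\Theta k)(\cdot,y)\in\mathbb R^I$. The solution with exterior value $1_{\{y\}}$ equals $\mathsf A^{-1}b_y$ on $I$. The off-diagonal entries of the DN map are $-k(y',y)-b_{y'}\cdot\mathsf A^{-1}b_y$. Let $\mathsf A_0$ and $b_y^0$ be the same objects for the coefficient $1$.

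The vectors $b^0_y$ span $\mathbb R^I$ even after finitely many are removed. To see this, suppose that $F(y)=\sum_{x\in I}c_xk(x,y)$ vanishes at all distant lattice points. For large $|y|$ there is a convergent expansion $F(y)=\sum_ma_m(y/|y|)|y|^{-n-2s-m}$. The continuous functions $a_m$ vanish in all lattice directions, and hence identically. By analyticity $F=0$ on $\mathbb R^n\setminus I$, and so all $c_x=0$.

We can therefore choose disjoint exterior sets $Y,Y'$ which index two bases among the $b^0_y$. The matrix
$$\big(b_{y'}\cdot\mathsf A^{-1}b_y\big)_{y'\in Y',\,y\in Y}=\big(b^0_{y'}\cdot\mathsf A_0^{-1}b^0_y\big)_{y'\in Y',\,y\in Y}$$
is invertible. Hence the vectors $\mathsf A^{-1}b_y$, $y\in Y$, span $\mathbb R^I$. \qed
\vspace{3mm}

On the lattice the data count the interior degrees of freedom, and none can be given up to a hidden region. In the continuum there are infinitely many, and the shift \eqref{eq:shift} replaces those which are lost.

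\end{document}
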